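\documentclass[aps,prb,amssymb,preprint]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ren}{Re}
\DeclareMathOperator{\Imn}{Im}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Minimum conductivity of graphene with point defects beyond the single-site approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature Kubo conductivity of graphene with point defects is studied in the binary alloy model, with all multiple scattering retained. It is proved that at a low concentration $c$ the conductivity is given by the Drude expression with the $T$ matrix of an isolated defect. The error bounds are uniform in the defect strength, and they allow a level broadening much smaller than both the scattering rate and the resonance width. For strong defects the minimum lies at the resonance energy $\epsilon_r$ and is asymptotically equal to $\pi\epsilon_r^2/c$, in units of $e^2/h$, in the whole range $c\ll\epsilon_r^2$. The crossover to a $c^{-1/2}$ law, which the self-consistent single-site theory predicts inside this range, does not take place.
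\end{abstract}

\maketitle

\section{Introduction}

A strong point defect in graphene creates a resonance close to the Dirac point. Carriers scatter most strongly at this energy, so the resonance should be visible in the dependence of the conductivity on the gate voltage.

Skrypnyk and Loktev\cite{SL} examined this effect in the binary alloy model. They used the modified propagator method, a self-consistent single-site scheme that is practically equivalent to the coherent potential approximation at low concentrations. They found that the conductivity minimum lies at the resonance energy $\epsilon_r$, that this displacement makes the gate voltage dependence asymmetric, and that the minimum value is not universal. In their theory it falls as $1/c$ up to the concentration $c^*\sim\epsilon_r^2/\ln(1/|\epsilon_r|)$, and as $1/\sqrt c$ above it. Energies are measured here in units of the bandwidth.

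Self-consistent schemes of this kind are widely used for graphene.\cite{PGC,OGM} So is the Boltzmann equation with the $T$ matrix of an isolated defect,\cite{Rob,Weh,Fer} which gives $1/c$ at any concentration. The two descriptions therefore disagree for $c^*\lesssim c\ll\epsilon_r^2$, although the mean free path there is much longer than the wavelength. Numerical work supports the Boltzmann result at low concentrations away from the Dirac point.\cite{Weh,TM} The validity of single-site theories has been estimated from cluster expansions and the Ioffe--Regel criterion, and tested by simulations.\cite{Per,Pog} These approaches do not bound the error.

Rigorous results concern other situations. Eng and Erd\H{o}s\cite{EE} derived the Boltzmann equation for dilute obstacles in three dimensions, for a sufficiently small smooth potential and times of the order of the mean free time. Longer times have been reached for weak disorder,\cite{ESY} in two dimensions by Black, Drogin, and Hern\'andez.\cite{BDH} A proof of diffusion at fixed weak disorder in three dimensions has recently been proposed.\cite{Gao} We know of no corresponding result for dilute scatterers of unlimited strength. The obstacle is that close pairs of such scatterers have their own very narrow resonances.

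Below we estimate the Kubo formula for the random Hamiltonian itself. The resulting Drude expression is the familiar one.\cite{Rob,Weh} What is new is the proof, and the fact that its error does not grow with $\ln(1/|\epsilon_r|)$. This establishes the position of the minimum and the asymmetry found in Ref.~\onlinecite{SL}, and it settles the disagreement in favor of the $1/c$ law. The idea of controlling a self-consistent equation by fourth-power sums of the Green's function is taken from Ref.~\onlinecite{BDH}. The curvature of the Fermi contour was used for the Anderson model in Ref.~\onlinecite{SSW}. Close pairs are handled by counting the states they can affect, without expanding in their scattering amplitudes.

\section{Model of the disordered system}

The Hamiltonian is
\begin{equation}
H=H_0+vP,
\end{equation}
where $H_0$ describes nearest-neighbor hopping on the honeycomb lattice and $P$ projects on the impurity sites. Each site is occupied independently with probability $c$. As in Ref.~\onlinecite{SL}, the energy unit $W$ is $(\pi\sqrt3)^{1/2}$ times the hopping. Lengths are in lattice constants. The lattice is a periodic rhombus of $N$ sites, and $N\to\infty$ is taken first.

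Angular brackets denote the disorder average. We write $\Imn X=(X-X^\dagger)/2i$ and
\begin{equation}
\tau(X)=N^{-1}\langle\Tr X\rangle,\qquad \|X\|_\nu=[\tau(|X|^\nu)]^{1/\nu}.
\end{equation}
A norm without a subscript is the operator norm or the length of a vector. The signs $\lesssim$, $\asymp$, and $O(\cdot)$ hide constants independent of $c$, $v$, the energy, the broadening, and $N$.

Let $z=\epsilon+i\eta$ with $\eta>0$, and $g=(z-H_0)^{-1}$. The Green's function is
\begin{equation}
G=(z-H)^{-1}=g+gTg,\qquad T=(1/v-PgP)^{-1},
\end{equation}
where the last inverse is taken on the impurity sites. Vacancies correspond to $1/v=0$. Since $-\Imn G=\eta G^\dagger G=\eta GG^\dagger$, the Kubo--Greenwood conductivity, in units of $e^2/h$ and with both spins included, is
\begin{equation}
\sigma=\frac4\pi\,\tau(j\Imn G\,j\Imn G)=\frac{4\eta^2}{\pi}\|GjG\|_2^2. \label{kubo}
\end{equation}
Here $j$ is a component of the velocity operator divided by the Fermi velocity.

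We consider $|\epsilon|\le k_0$, where $k_0$ is a small absolute constant. Let $\rho(E)$ be the host density of states per site. Let $\mathcal D(E)$ be the same density weighted with twice the square of the intraband element of $j$. Both are even, have bounded derivatives in this interval, and equal $|E|[1+O(E^2)]$. The diagonal element $g_0$ of $g$ satisfies
\begin{equation}
g_0(z)=2z\ln(-iz)+O(z),\qquad g_0'(z)=2\ln|z|+O(1). \label{g0}
\end{equation}
The $T$ matrix of one defect and the Drude conductivity are
\begin{equation}
t=\frac1{1/v-g_0(z)},\qquad \sigma_D=\frac{\mathcal D(\epsilon)}{\eta+c|\Imn t|}. \label{drude}
\end{equation}

The relevant parameters are
\begin{equation}
k=|\epsilon|,\quad L=\ln\frac1k,\quad x=\frac c{k^2},\quad \Gamma=\frac ck,\quad \gamma=\frac\eta\Gamma,\quad\beta=\frac{\eta L}k .
\end{equation}
Up to constants, $x$ is the number of defects per square wavelength. The scale $\Gamma$ is the largest possible scattering rate, because $|t|\lesssim1/k$. The ratios $\gamma$ and $\beta$ compare the broadening with this rate and with the resonance width.

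Two bounds will be proved for $\gamma\le1$. For every $v$,
\begin{equation}
x\,|\sigma-\sigma_D|\lesssim x^{1/24}\gamma^{-3}. \label{main1}
\end{equation}
If in addition $\beta\le1$ and $|1/v-\Ren g_0(z)|\le ak$ with a fixed $a$, then
\begin{equation}
x\,|\sigma-\sigma_D|\lesssim x^{1/100}\beta^{-3}. \label{main2}
\end{equation}
Each bound holds whenever its right-hand side is below a small constant. In Eq.~(\ref{main2}) the constants depend on $a$. Since $\sigma_D\gtrsim1/x$, both also bound the relative error.

\section{Energy shell and conductivity}

Put
\begin{equation}
\lambda=x^{1/16},\qquad\Delta=\Gamma/\lambda^2=k\lambda^{14}.
\end{equation}
Let $Q$ project on the host states with $\bigl||H_0|-k\bigr|<\Delta$. This shell contains both bands, so $Q$ commutes with $j$. Its diagonal element is $q\asymp k\Delta=c/\lambda^2$.

It will be useful to give the shell its own broadening $\tilde\eta=\tilde\gamma\Gamma$, with $\eta\le\tilde\eta\le2\Gamma$. With $\tilde g=Q(\epsilon+i\tilde\eta-H_0)^{-1}$ and $r=(1-Q)g$, define
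\begin{equation}
h=Q[z+i(\tilde\eta-\eta)Q-H]^{-1}Q=\tilde g+\tilde g\Lambda^{-1}\tilde g,\qquad\Lambda=1/v-P(\tilde g+r)P .
\end{equation}
Then $\Imn h\le0$ and $\|h\|\le1/\tilde\eta$. Let $\sigma_Q(\tilde\eta)=(4/\pi)\tau(j\Imn h\,j\Imn h)$. This section shows that
\begin{equation}
x\left|\sigma_Q(\tilde\eta)-\frac{\mathcal D(\epsilon)}{\tilde\eta+c|\Imn t|}\right|\lesssim\lambda^{2/3}\tilde\gamma^{-3}, \label{shell}
\end{equation}
provided the right-hand side is small. That condition implies $\lambda\ll\tilde\gamma^2$.

\subsection{Counting singular values}

For a random matrix $X$, let $s_X(\mu)$ be the smallest number that is exceeded on average by at most $\mu cN$ singular values. Equivalently, $X$ is a matrix of norm at most $s_X(\mu)$ plus a matrix of mean rank at most $\mu cN$. The standard rules\cite{FK} are
\begin{equation}
\begin{gathered}
s_{X+Y}(2\mu)\le s_X(\mu)+s_Y(\mu),\qquad s_{XY}(2\mu)\le s_X(\mu)s_Y(\mu),\\
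\|X\|_\nu^\nu=c\int_0^\infty s_X^\nu\,d\mu,\qquad s_X(\mu)\le(\mu c)^{-1/\nu}\|X\|_\nu .
\end{gathered} \label{rules}
\end{equation}
For a nonrandom, translationally invariant $Y$ with zero diagonal, independence of the sites gives
\begin{equation}
\|PY\|_2^2=c\|Y\|_2^2,\qquad\|PYP\|_2^2=c^2\|Y\|_2^2. \label{HS}
\end{equation}

Consider any matrix $\Lambda$ on the impurity sites for which $B=\Imn\Lambda$ is positive definite and $B\ge\tilde\eta P\tilde g^\dagger\tilde gP$. Let $Q'$ project on $|H_0-\epsilon|<w$, where $w=C\Gamma/\mu$ and $\lambda^2\lesssim\mu\le1$, so that $\tilde\eta\le w\le\Delta$. Then $B\ge\tilde\eta PQ'P/2w^2$.

The diagonal of $PQ'P$ is $q'\asymp kw=Cc/\mu$. By Eqs.~(\ref{rules}) and (\ref{HS}), its off-diagonal part has $s(\mu)\le(cq'/\mu)^{1/2}$. This is less than $q'/2$ when $C$ is large. Hence $s_{B^{-1}}(\mu)\lesssim1/(\tilde\gamma k\mu)$.

With a Hermitian $K$ one can write
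\begin{equation}
\Lambda^{-1}=B^{-1/2}(K+i)^{-1}B^{-1/2},\qquad\|\tilde gPB^{-1/2}\|,\ \|B^{-1/2}P\tilde g\|\le\tilde\eta^{-1/2}. \label{fact}
\end{equation}
Since $\tilde\eta k=\tilde\gamma c$, it follows that
\begin{equation}
s_{\tilde g\Lambda^{-1}}(\mu),\ s_{\Lambda^{-1}\tilde g}(\mu)\lesssim\tilde\gamma^{-1}(\mu c)^{-1/2},\qquad\lambda^2\lesssim\mu\le1. \label{weg}
\end{equation}
No information about $\Ren\Lambda$, and hence about cluster resonances, has been used. For $\tilde\eta=\eta$ and $\Lambda^{-1}=T$ we have $B=\eta Pg^\dagger gP$. In that case Eqs.~(\ref{fact}) and (\ref{weg}) also hold with $g$ in place of $\tilde g$.

\subsection{Elimination of the off-shell states}

Define a coupling $\kappa$ by $1/\kappa=1/v-r_{00}+i\lambda k$, so that $\Imn(1/\kappa)\ge\lambda k$. On the shell, set
\begin{equation}
F=(\epsilon+i\tilde\eta-H_0-\kappa QPQ)^{-1}=\tilde g+\tilde g\Lambda'^{-1}\tilde g,\qquad\Lambda'=1/\kappa-P\tilde gP .
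\end{equation}
Both $\Lambda$ and $\Lambda'$ obey Eq.~(\ref{weg}). Their difference is $\Lambda'-\Lambda=P(r-r_{00})P+i\lambda kP$.

Take a smooth even function $0\le\chi\le1$, equal to one on $[-2,2]$ and to zero outside $[-3,3]$. Below, $\chi$ stands for $\chi(H_0/k)$. Split $r=\chi r+r_>$, where $r_>=(1-\chi)g$. Then
\begin{equation}
\|\chi r\|_2^2\lesssim k/\Delta,\qquad|(r_>)_{0y}|\lesssim k^{-2}|y|^{-3}\quad(y\ne0). \label{kern}
\end{equation}
The first estimate is an integral over $\rho(E)\lesssim k$. The second follows from three integrations by parts in momentum. Indeed, the third derivatives of the symbol of $r_>$ are $O(p^{-4})$ and vanish for $p\lesssim k$, where $p$ is the distance to the nearest Dirac point.

The off-diagonal elements of $Pr_>P$ that connect defects at distances up to $1/k$ may be large. However, they form a matrix of mean rank $O(xcN)$, the number of defects with such a neighbor. The remaining off-diagonal elements form a matrix $R$ with $\|R\|_2^2\lesssim c^2$. Equations (\ref{rules}), (\ref{HS}), and (\ref{kern}) therefore give
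\begin{equation}
s_{\Lambda'-\Lambda}(\mu)\lesssim\lambda k\mu^{-1/2},\qquad x\lesssim\mu\le1 .
\end{equation}

The difference $h-F=\tilde g\Lambda^{-1}(\Lambda'-\Lambda)\Lambda'^{-1}\tilde g$ has mean rank at most $cN$ and norm at most $2/\tilde\eta$. We use the norm for $\mu\lesssim\lambda^2$ and the product rule otherwise:
\begin{equation}
\|h-F\|_1\lesssim\frac c{\tilde\eta}\int_0^1\min\Bigl(1,\frac\lambda{\tilde\gamma\mu^{3/2}}\Bigr)d\mu\lesssim\frac c{\tilde\eta}\Bigl(\frac\lambda{\tilde\gamma}\Bigr)^{2/3}.
\end{equation}
Replacing $h$ by $F$ changes $\sigma_Q$ by $O(\|h-F\|_1/\tilde\eta)$. Since $c/\Gamma^2=1/x$, the change in $x\sigma_Q$ is $O(\lambda^{2/3}\tilde\gamma^{-8/3})$, within the error of Eq.~(\ref{shell}).

\subsection{Averaging over the disorder}

Let superscripts $0$ and $1$ indicate that the site $0$ is made empty or occupied. Then
\begin{equation}
F^1=F^0+t_0F^0|0\rangle\langle0|F^0,\qquad\kappa\langle0|F^1=t_0\langle0|F^0,\qquad t_0=(1/\kappa-F^0_{00})^{-1}.
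\end{equation}
Because $\Imn\kappa<0$, both $\tilde\eta F^\dagger F$ and $\tilde\eta FF^\dagger$ are at most $-\Imn F$. Consequently,
\begin{equation}
|t_0|\le\frac1{\lambda k},\qquad\|F^0|0\rangle\|^2,\ \|\langle0|F^0\|^2\le\frac{|\Imn F^0_{00}|}{\tilde\eta}\le\frac1{\tilde\eta|t_0|}. \label{ward}
\end{equation}
In particular, $\|F^1-F^0\|\le1/\tilde\eta$.

Let $X=QXQ$ be covariant under translations. Suppose that altering any one site changes $X$ by a rank-one operator of norm at most $b$. The Appendix shows that
\begin{equation}
\bigl\langle|X^0_{00}-\langle X_{00}\rangle|^2\bigr\rangle^{1/2}\lesssim c\lambda^{5/2}b . \label{conc}
\end{equation}

Introduce
\begin{equation}
m=\langle F_{00}\rangle,\quad\bar t=(1/\kappa-m)^{-1},\quad\Sigma=c\bar t,\quad\zeta=\epsilon+i\tilde\eta-\Sigma,\quad M=Q(\zeta-H_0)^{-1}.
\end{equation}
By inversion symmetry, $m$ is the same on both sublattices. We have $\Imn\Sigma\le0$ and $|\bar t|\le1/(\lambda k)$, so $|\zeta-\epsilon|\lesssim\lambda\Delta$. The density of states varies by $O(\Delta)$ across the shell, and the other band contributes $O(\Delta)$. Integration over energy thus gives
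\begin{equation}
M_{00}=-i\pi\rho(\epsilon)+O(\lambda k),\qquad(Qg)_{00}=-i\pi\rho(\epsilon)+O(\lambda k). \label{M00}
\end{equation}
Hence $\|M|0\rangle\|^2\lesssim k/\tilde\eta$.

Let $Z$ be a covariant operator with $\|Z\|\le b$ in all configurations. The identity $F-M=M(\kappa P-\Sigma)F$ yields
\begin{multline}
\tau[(F-M)Z]=c\langle(t_0-\bar t)(F^0Z^0M)_{00}\rangle+c\langle t_0(F^0(Z^1-Z^0)M)_{00}\rangle\\
+\Sigma\langle((F^0Z^0-FZ)M)_{00}\rangle, \label{three}
\end{multline}
where the right-hand side is averaged over the two sublattices of the site $0$.

In the first term, $t_0-\bar t=t_0\bar t(F^0_{00}-m)$. Equation (\ref{ward}) gives $|t_0|\,\|\langle0|F^0\|\le(\lambda k\tilde\eta)^{-1/2}$. With Eq.~(\ref{conc}), this term is bounded by a constant times
\begin{equation}
c|\bar t|\,\frac{c\lambda^{5/2}}{\tilde\eta}\,\frac b{(\lambda k\tilde\eta)^{1/2}}\Bigl(\frac k{\tilde\eta}\Bigr)^{1/2}=k^2|\bar t|\,b\lambda^2\tilde\gamma^{-2}. \label{first}
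\end{equation}
The quantity averaged in the third term is nonzero with probability at most $c$. Since $|X_{00}|\le q\|X\|$ for operators on the shell, that term is $O(|\Sigma|cqb/\tilde\eta^2)=O(kb\lambda^{13}\tilde\gamma^{-2})$.

Take first $Z=Q$, for which the second term vanishes. The bound $|\bar t|\le1/(\lambda k)$ gives $|m-M_{00}|\lesssim k\lambda\tilde\gamma^{-2}\ll k$. Therefore $|\Imn m|\gtrsim k$ and $|\bar t|\lesssim1/k$. Inserting this back into Eq.~(\ref{first}), we get $|m-M_{00}|\lesssim\lambda k$. By Eq.~(\ref{M00}),
\begin{equation}
1/\bar t-1/t=i\lambda k+(Qg)_{00}-m=O(\lambda k),\qquad\Sigma=ct+O(\lambda\Gamma). \label{sigma}
\end{equation}

Now take $Z=jF'j$, where $F'$ is $F$ or $F^\dagger$, so that $b\lesssim1/\tilde\eta$. The first and third terms are $O(\lambda^2\tilde\gamma^{-3}/x)$. The second term is the vertex correction,
\begin{equation}
c\bigl\langle t_0t_0'\,(F^0jF'^0)_{00}\,(F'^0jM)_{00}\bigr\rangle,
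\end{equation}
where $t_0'$ is $t_0$ or its conjugate. By Eq.~(\ref{ward}), $|t_0t_0'(F^0jF'^0)_{00}|\lesssim1/(\lambda k\tilde\eta)$.

Rotation by $2\pi/3$ about the site $0$ preserves $H_0$ and the disorder distribution, while the three rotated copies of $j$ add up to zero. Hence $\langle(F'jM)_{00}\rangle=0$. Equation (\ref{conc}) then gives $\langle|(F'^0jM)_{00}|\rangle\lesssim c\lambda^{5/2}/\tilde\eta^2$. The vertex correction is thus $O(\lambda^{3/2}\tilde\gamma^{-3}/x)$.

The remaining factor $F'$ is replaced by using Eq.~(\ref{three}) with the nonrandom operators $Z=jMj$ and $Z=jM^\dagger j$, together with complex conjugation. Up to $O(\lambda^{3/2}\tilde\gamma^{-3}/x)$, the conductivity built from $F$ therefore equals
\begin{equation}
\frac4\pi\tau(j\Imn M\,j\Imn M)=\frac2\pi\int_{\epsilon-\Delta}^{\epsilon+\Delta}\frac{\mathcal D(E)(\Imn\zeta)^2}{|\zeta-E|^4}\,dE+O(1)=\frac{\mathcal D(\epsilon)}{\Imn\zeta}[1+O(\lambda)]+O(1).
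\end{equation}
The term $O(1)$ comes from the other band. By Eq.~(\ref{sigma}), replacing $\Imn\zeta$ with $\tilde\eta+c|\Imn t|$ costs $O(\lambda\tilde\gamma^{-2}/x)$. This proves Eq.~(\ref{shell}).

\section{Conductivity in two scattering regimes}

The current of the off-shell states remains to be estimated. Put $j'=(1-Q)j$. The triangle inequality in Eq.~(\ref{kubo}) gives
\begin{equation}
|\sigma^{1/2}-\sigma_Q(\eta)^{1/2}|\lesssim\eta\|Gj'G\|_2. \label{tri}
\end{equation}
With $Y=rjr$ we have
\begin{equation}
Gj'G=Y+X,\qquad X=gTY+YTg+gTYTg. \label{X}
\end{equation}
The diagonal of $Y$ vanishes by the threefold symmetry, and
\begin{equation}
\|Y\|_2^2\lesssim\|r\|_4^4\lesssim k/\Delta^3=\lambda^6/(x\Gamma^2).
\end{equation}
The operator $X$ has mean rank at most $2cN$ and norm $O(\eta^{-2})$.

\subsection{Scatterers of arbitrary strength}

Equations (\ref{HS}) and (\ref{weg}) give
\begin{equation}
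s_X(\mu)\lesssim\frac{\|Y\|_2}{\gamma^2c^{1/2}\mu^{3/2}}\lesssim\frac{\lambda^3}{\eta^2\mu^{3/2}},\qquad\mu\gtrsim\lambda^2 .
\end{equation}
Using the norm for smaller $\mu$, we obtain $\|X\|_2^2\lesssim c\lambda^2\eta^{-4}$. Thus $x\eta^2\|Gj'G\|_2^2\lesssim\lambda^2\gamma^{-2}$.

Equation (\ref{shell}) with $\tilde\eta=\eta$ implies $x\sigma_Q\lesssim1/\gamma$. By Eq.~(\ref{tri}),
\begin{equation}
x|\sigma-\sigma_Q|\lesssim\lambda\gamma^{-3/2}+\lambda^2\gamma^{-2}.
\end{equation}
Together with Eq.~(\ref{shell}), this proves Eq.~(\ref{main1}).

\subsection{Narrow resonance}

For $\gamma\ge\beta$, Eq.~(\ref{main2}) follows from Eq.~(\ref{main1}). Let therefore $\gamma<\beta$, which means $xL>1$. The broadening may now be arbitrarily small compared with $\Gamma$. It acts mainly through the weight of the resonance state near each defect.

The smallness of the right-hand side of Eq.~(\ref{main2}) implies $\beta\ge x$. Hence $1/x\le L$ and $1/\gamma=xL/\beta\le L$. Since $k=e^{-L}$, the product of $k$ with any fixed power of $1/\gamma$ is $O(x)$.

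Let $\Theta$ project on $|H_0|>\sqrt k$. The diagonal of $\Theta g^\dagger g$ is $\gtrsim L$, and $\|\Theta g^\dagger g\|_2^2\lesssim1/k$. By Eq.~(\ref{HS}), the off-diagonal part of $P\Theta g^\dagger gP$ has $s(k)\lesssim x^{1/2}$. Therefore
\begin{equation}
\eta\|\Theta gf\|^2\gtrsim\beta k\|f\|^2 \label{abs}
\end{equation}
for all $f$ in a subspace of impurity amplitudes of mean codimension at most $kcN$.

By Eq.~(\ref{fact}), $gT$ and $Tg$ then have norm $O((\gamma\beta c)^{-1/2})$, apart from terms of mean rank at most $kcN$. Insert this into Eq.~(\ref{X}). The bounded parts contribute $O(\|Y\|_2/\gamma\beta)$ to $\|X\|_2$, by Eq.~(\ref{HS}). The low-rank parts affect $O(kcN)$ singular values, each $O(\eta^{-2})$. Thus
\begin{equation}
x\eta^2\|Gj'G\|_2^2\lesssim\lambda^6\beta^{-2}+k\gamma^{-2}\lesssim\lambda^6\beta^{-2}. \label{offB}
\end{equation}

Next we show that $h_0=QGQ$ is insensitive to the smallness of $\eta$. With $\ell=\ln(1/x)$, the claim is
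\begin{equation}
\|h_0\|_\nu\lesssim c^{1/\nu}\frac{\ell^2}{\beta\Gamma},\qquad\nu=2,4. \label{h0}
\end{equation}
Fix $k\le\mu\le1$, and put $\theta=\mu^{1/16}$ and $\omega=\ell\mu^{-3/32}\ge1/\theta$. Let $Q_1$ project on $|H_0-\epsilon|<\theta\Gamma$. Define $r_1=(1-Q_1)g$ and $U=\chi|r_1|$. Let $P'$ project on the defects with no other defect within the distance $1/k$. The Appendix proves that
\begin{equation}
\|P'\xi\|^2\gtrsim c\|\xi\|^2,\qquad s_{PUP}(\mu)\lesssim k\omega,\qquad s_R(\mu)\lesssim k\omega . \label{aux}
\end{equation}
The first inequality holds for $\xi$ in a subspace of the range of $Q_1$ of mean codimension $O(\mu cN)$.

Take $\varphi=Q\varphi$ with $\|\varphi\|=\Gamma$. Put $\psi=G\varphi$ and $f=Tg\varphi$, and write $\|f\|=x^{1/2}u$. Then $\psi=g(\varphi+f)$ and $P\psi=f/v$, so that
\begin{equation}
P'Q_1\psi=P'(1/v-r_1)f-P'r_1\varphi,\qquad(Q-Q_1)\psi=Qr_1(\varphi+f). \label{obs}
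\end{equation}
Only isolated defects enter $P'$. Hence
\begin{equation}
P'(1/v-r_1)P=P'[1/v-(r_>)_{00}-R-\chi r_1]P .
\end{equation}
The constant here is $O(k)$, because $|1/v-g_0|\lesssim k$ by assumption and $|(\chi g)_{00}|\lesssim k$. Also, $\chi r_1$ has the form $U^{1/2}VU^{1/2}$ with a unitary $V$, and $\|U\|\le1/(\theta\Gamma)$.

Both $f$ and $\psi$ are linear in $\varphi$. We can therefore restrict $\varphi$ to a subspace of mean codimension $O(\mu cN)$ on which Eq.~(\ref{abs}) and the first of Eqs.~(\ref{aux}) apply to $f$ and $Q_1\psi$, and all the low-rank parts are annihilated. On this subspace,
\begin{equation}
\|P'(1/v-r_1)f\|\lesssim c^{1/2}\omega u,\qquad\|P'r_1\varphi\|\lesssim c^{1/2}\omega,\qquad\|Qr_1f\|\lesssim\omega u .
\end{equation}
Since also $\|r_1\varphi\|\le1/\theta$, Eq.~(\ref{obs}) gives $\|Q\psi\|\lesssim\omega(1+u)$.

On the other hand, $\Theta\psi=\Theta gf$ and $\eta\|\psi\|^2=|\Imn\langle\varphi|\psi\rangle|\le\Gamma\|Q\psi\|$. Equation (\ref{abs}) then gives $\beta u^2\lesssim\|Q\psi\|$. The two inequalities imply $\|Q\psi\|\lesssim\omega^2/\beta$. In other words, for a constant $C$,
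\begin{equation}
s_{h_0}(C\mu)\lesssim\frac{\ell^2\mu^{-3/16}}{\beta\Gamma},\qquad k\le\mu\le1 .
\end{equation}
For $\mu\lesssim k$ we use $s_{h_0}\le1/\eta\le L/\Gamma$. For $\mu\ge2$ we use $s_{h_0}(\mu)\le s_{Qg}(\mu-1)\lesssim1/(\mu\Gamma)$, which holds because $h_0-Qg$ has mean rank at most $cN$. Integration over $\mu$ proves Eq.~(\ref{h0}).

Now choose $\tilde\eta=\eta+\eta'$ with $\eta'=x^{1/96}\Gamma$. The resolvent identity gives $h=h_0(1+i\eta'h_0)^{-1}$. The last factor is a contraction, since $\Imn h_0\le0$. Hence $\|h\|_\nu\le\|h_0\|_\nu$ and $\|h-h_0\|_2\le\eta'\|h_0\|_4^2$. By Eq.~(\ref{h0}),
\begin{equation}
x|\sigma_Q(\tilde\eta)-\sigma_Q(\eta)|\lesssim x\eta'\|h_0\|_2\|h_0\|_4^2\lesssim x^{1/96}\ell^6\beta^{-3}.
\end{equation}

For this $\tilde\eta$ the error in Eq.~(\ref{shell}) is $O(x^{1/96})$. Near the resonance $c|\Imn t|\gtrsim\Gamma$, so removing $\eta'$ from the Drude denominator changes $x\sigma_D$ by $O(x^{1/96})$ as well. It follows that
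\begin{equation}
x|\sigma_Q(\eta)-\sigma_D|\lesssim x^{1/100}\beta^{-3},
\end{equation}
and in particular $x\sigma_Q(\eta)\lesssim1$. Equations (\ref{tri}) and (\ref{offB}) complete the proof of Eq.~(\ref{main2}).

\section{Conductivity minimum and asymmetry}

Let first $v\ne0$ be fixed, and let $c\to0$ with $\eta=c^{1+1/400}$. For $|\epsilon|>c^{3/400}$, the right-hand side of Eq.~(\ref{main1}) is $O(c^{1/100})$. Therefore
\begin{equation}
c\,\sigma\to\Phi(\epsilon)=\frac{\mathcal D(\epsilon)}{\pi\rho(\epsilon)}\Bigl\{[1/v-\Ren g_0(\epsilon)]^2+\pi^2\rho^2(\epsilon)\Bigr\}, \label{Phi}
\end{equation}
uniformly on closed subintervals of $[-k_0,k_0]$ that exclude the Dirac point.

The neighborhood of the Dirac point carries no weight in this limit. Indeed, $\|G-g\|_1\le2c/\eta$, and the clean conductivity is $O(1+k/\eta)$. Hence $c\sigma\lesssim c^{-2/400}$ at all energies considered, and the interval $|\epsilon|<c^{3/400}$ contributes $O(c^{1/400})$ to $\int c\sigma\,d\epsilon$. Since $c\sigma_D$ is bounded, $\int_{-k_0}^{k_0}|c\sigma-\Phi|\,d\epsilon\to0$. Any fixed smearing of the Fermi level within this interval thus removes the dip at the Dirac point, as anticipated in Ref.~\onlinecite{SL}.

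For large $|v|$, let $\epsilon_r$ be the small root of $\Ren g_0(\epsilon_r)=1/v$. From now on $k$, $L$, $x$, and $\Gamma$ are taken at $\epsilon_r$, and the resonance width is $\Gamma_r=\pi|\epsilon_r|/2L$. By Eq.~(\ref{g0}), the minimum of $\Phi$ lies at $\epsilon_r[1+O(L^{-2})]$.

To follow the minimum at all concentrations $c\ll\epsilon_r^2$, with no relation assumed between $c$ and $v$, choose
\begin{equation}
\eta=x^{1/400}\min(\Gamma,\,|\epsilon_r|/L). \label{eta}
\end{equation}
This broadening is small compared with both the scattering rate and the resonance width. The larger of $\gamma$ and $\beta$ equals $x^{1/400}$. One of Eqs.~(\ref{main1}) and (\ref{main2}) therefore applies, with an error $O(x^{1/400})$. Expanding Eq.~(\ref{drude}) by means of Eq.~(\ref{g0}), we obtain
\begin{equation}
\sigma=\frac{\pi\epsilon_r^2}c\left[1+\frac{(\epsilon-\epsilon_r)^2}{\Gamma_r^2}+O\Bigl(x^{1/400}+\frac1L\Bigr)\right]. \label{line}
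\end{equation}
This holds for $|\epsilon-\epsilon_r|\le a\Gamma_r$ with any fixed $a$, once $x$ and $1/L$ are small enough. The constant in the error depends only on $a$.

In the same notation, the minimum conductivity of Ref.~\onlinecite{SL} reads
\begin{equation}
\sigma_{\min}^{\rm sc}=\frac{\pi\epsilon_r^2}c\;\frac{1+\sqrt{1+c/c^*}}2,\qquad\frac c{c^*}\approx\frac{8xL}{\pi^2}. \label{sc}
\end{equation}
The broadening (\ref{eta}) does not alter it at leading order. The second factor produces the $1/\sqrt c$ law, and Eq.~(\ref{line}) shows that this factor is absent. In the limit $x\to0$, $xL\to\infty$, the self-consistent theory overestimates the minimum by an unbounded factor of order $(xL)^{1/2}$, even though the conductivity is large.

The discrepancy has a simple interpretation, which is not needed for the proof. Self-consistency replaces $g_0(\epsilon)$ by $g_0(\epsilon-\Sigma)\approx g_0(\epsilon)+2L\Sigma$. The logarithm comes from a single reflection off a second defect at a distance $|y|\ll1/k$. At such distances $|tg_{0y}|\gg1$ for defects on opposite sublattices. Repeated reflections within the pair are then essential, as in resonant light scattering,\cite{TL} and they cut off the logarithm.

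The gate voltage fixes the number $n$ of carriers per site, with spin included. Since $P$ has mean rank $cN$, the exact counting function differs from that of the host by $O(c)$:
\begin{equation}
n=\epsilon^2\sgn\epsilon\,[1+O(\epsilon^2)]+O(c).
\end{equation}
The position $n_{\min}$ and the depth of the minimum (\ref{line}) are therefore related by
\begin{equation}
\sigma_{\min}=\pi\frac{|n_{\min}|}c\Bigl[1+O\Bigl(x^{1/400}+\frac1L\Bigr)\Bigr].
\end{equation}
The defect potential does not enter this relation.

The asymmetry follows from Eq.~(\ref{Phi}), because $\Ren g_0$ is odd while $\rho$ and $\mathcal D$ are even. At fixed $v$ and $c\to0$, the ratio $\sigma(-n)/\sigma(n)$ at the resonance density tends to
\begin{equation}
\frac{\Phi(-\epsilon_r)}{\Phi(\epsilon_r)}=1+\frac4{\pi^2v^2\rho^2(\epsilon_r)}\approx\frac{16L^2}{\pi^2}.
\end{equation}

\section{Conclusion}

The Kubo conductivity of graphene with dilute point defects of any strength has been reduced to the Drude expression, with bounds on all effects of clusters and interference. The displacement of the minimum to the resonance energy, and the resulting asymmetry, are thereby established for the binary alloy model itself. For strong defects the minimum equals $\pi\epsilon_r^2/c$ throughout the range $c\ll\epsilon_r^2$. The self-consistent single-site correction, which gives a $1/\sqrt c$ law in part of this range, is spurious there.

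These statements are asymptotic. The exponents are far from optimal and the constants have not been evaluated, so the bounds give no numerical accuracy for a particular defect. The broadening is kept below the scattering rate and the resonance width by a power of $x$, but it is not sent to zero at fixed $c$, where localization is expected. Concentrations $c\gtrsim\epsilon_r^2$ remain outside the present treatment.

\appendix*
\section{Auxiliary estimates}

\textit{Proof of Eq.~(\ref{conc}).} We first show that every $\psi=Q\psi$ satisfies
\begin{equation}
\sum_y|\psi_y|^4\lesssim k^{1/2}\Delta^{3/2}\|\psi\|^4 . \label{L4}
\end{equation}
The argument is the classical one for Fourier transforms supported near a curve.\cite{Zyg} Each sublattice component of $\psi$ has its momenta in two annuli of radius $\asymp k$ and thickness $\asymp\Delta$. Divide them into a bounded number of pieces $\mathcal A$. In suitable axes each piece lies in a strip $|p_2-\phi(p_1)|\lesssim\Delta$ with $\phi''\asymp1/k$. By the triangle inequality it suffices to treat one piece.

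Apply the Parseval identity and the Cauchy--Schwarz inequality to $\psi_y^2$. They bound the left-hand side of Eq.~(\ref{L4}) by a constant times $\|\psi\|^4$ times the largest area of $\mathcal A\cap(\bm p'-\mathcal A)$ over all $\bm p'$. On this intersection,
\begin{equation}
|p_2'-\phi(p_1)-\phi(p_1'-p_1)|\lesssim\Delta .
\end{equation}
The function inside the modulus has a second derivative of fixed sign and of size $\asymp1/k$. Thus $p_1$ is confined to a set of length $O((k\Delta)^{1/2})$. The area is $O(k^{1/2}\Delta^{3/2})$, which proves Eq.~(\ref{L4}).

The Efron--Stein inequality\cite{ES} bounds the variance of a function of the occupations by $c$ times the sum, over all sites, of its mean squared change when that site is switched. For $X_{yy}$ this change has modulus $|\psi_y\psi'_y|$, where $\psi$ and $\psi'$ lie in the shell and $\|\psi\|\|\psi'\|\le b$. Summing over $y$ and using Eq.~(\ref{L4}) and translational invariance, we get
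\begin{equation}
\langle|X_{00}-\langle X_{00}\rangle|^2\rangle\lesssim ck^{1/2}\Delta^{3/2}b^2=c^2\lambda^5b^2 .
\end{equation}
Conditioning on the site $0$ being empty increases the left-hand side by at most the factor $1/(1-c)$. This gives Eq.~(\ref{conc}).

\textit{Proof of Eq.~(\ref{aux}).} Let $\nu=32$. The matrix Rosenthal inequalities\cite{Ros} state that independent random Hermitian matrices $X_i$ satisfy
\begin{equation}
\Bigl\|\sum_iX_i\Bigr\|_\nu\lesssim\|S\|_\nu+\Bigl(\sum_i\|X_i\|_\nu^\nu\Bigr)^{1/\nu}. \label{ros}
\end{equation}
Here $S=\sum_i\langle X_i\rangle$ if all $X_i\ge0$, and $S=(\sum_i\langle X_i^2\rangle)^{1/2}$ if all $\langle X_i\rangle=0$. The constant depends only on $\nu$.

For the first estimate, divide the lattice into cells with sides of order $1/k$. Sort the cells into a bounded number of classes, so that cells of one class are more than $2/k$ apart. Let $X_i=Q_1P_i'Q_1$, where $P'_i$ is the part of $P'$ in the cell $i$. These matrices are independent within a class.

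A cell contains a bounded number of isolated defects. Hence $\|X_i\|\le\Tr X_i\lesssim q_1$, where $q_1=(Q_1)_{00}\asymp\theta c$. Moreover, $\sum_i\langle X_i\rangle=c'Q_1$ with $c'=c[1-O(x)]$. It follows that
\begin{equation}
\sum_i\langle X_i^2\rangle\lesssim q_1cQ_1,\qquad\sum_i\|X_i\|_\nu^\nu\lesssim cq_1^\nu .
\end{equation}
Applying Eq.~(\ref{ros}) to $X_i-\langle X_i\rangle$ in each class, we find
\begin{equation}
\|Q_1(P'-c')Q_1\|_\nu^\nu\lesssim q_1(q_1c)^{\nu/2}+cq_1^\nu\lesssim c^{\nu+1}\theta^{\nu/2}=c^{\nu+1}\mu .
\end{equation}
On average only $O(\mu cN)$ eigenvalues of $Q_1P'Q_1$ in the range of $Q_1$ can therefore lie below $c'/2$.

For the second estimate, note that $PUP$ has the same nonzero eigenvalues as $U^{1/2}PU^{1/2}$. The latter is a sum of independent positive rank-one matrices, with mean $cU$. Integration over energy gives
\begin{equation}
\|cU\|_\nu^\nu\lesssim c\theta(k/\theta)^\nu,\qquad U_{00}\lesssim k\ln\frac1{x\theta}\lesssim\frac{k\ell}\theta .
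\end{equation}
Equation (\ref{ros}) yields $\|PUP\|_\nu\lesssim c^{1/\nu}k\ell/\theta$. By Eq.~(\ref{rules}), $s_{PUP}(\mu)\lesssim k\omega$.

For the third estimate, let $D$ be diagonal on the impurity sites. Its entry at $y$ is the sum of $k^{-2}|y-y'|^{-3}$ over the defects $y'$ farther than $1/k$ from $y$. Equation (\ref{kern}) and the Cauchy--Schwarz inequality give $R=D^{1/2}VD^{1/2}$ with $\|V\|\lesssim1$. Hence $\|R\|_\nu\lesssim\|D\|_\nu$ by H\"older's inequality.

Each entry of $D$ is a sum of independent nonnegative terms not exceeding $k$, with total mean $O(kx)$. Its $\nu$th moment is therefore $O(k^\nu)$. Thus $\|R\|_\nu\lesssim c^{1/\nu}k$, and $s_R(\mu)\lesssim k\mu^{-1/32}\le k\omega$.

\end{document}
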